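\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,mathtools,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{labelsep=*, leftmargin=1.5pc, label=\normalfont(\roman*), ref=\roman*}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nlc}{Nlc}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
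\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\hX}{\widehat{X}}

\begin{document}
\title[The codimension of Fano toric complete intersections]{The Codimension of Fano Toric Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coates, Kasprzyk, and Prince asked whether an $n$-dimensional Fano manifold which is a toric complete intersection can always be cut out by $n$ equations. We prove that it can if the adjoint class is ample on the ambient variety. It follows that their list of such fourfolds, compiled in codimension at most four, is complete in every codimension. Without the ampleness hypothesis we show that the answer is negative, already in dimension four. We also prove a converse to Laurent inversion, which shows that cracked polytopes are forced on us by toric complete intersections.
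\end{abstract}
\maketitle

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

This article concerns the question, \emph{`how many equations does a Fano toric complete intersection need?'} Let $X$ be the zero locus of a regular section of a sum of line bundles $L_1,\ldots,L_c$ on a toric variety $Y$. Then $-K_X$ is the restriction of the \emph{adjoint class}
\[
A := -K_Y - L_1 - \cdots - L_c,
\]
and we speak of a \emph{Fano presentation} of $X$ if $A$ is ample on $Y$. The dimension of $X$ places no evident restriction on $c$, so any search for such varieties has had to stop at an arbitrarily chosen codimension.

Coates--Kasprzyk--Prince~\cite{CKP15} listed the fourfolds with a Fano presentation in which $Y$ is smooth, the $L_j$ are nef, and $c \leq 4$. In \cite[Remark~2.2]{CKP15} they suggest that every Fano toric complete intersection of dimension $n$ might occur in codimension $n$, and they point out that $X$ can be Fano although $A$ is not ample. We settle their question both with and without the ampleness of $A$. The two answers are different.

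In \S\ref{sec:presentations} we recall that any equation with a linear term can be eliminated, and we call a presentation \emph{minimal} if there is no such equation. In \S\ref{sec:cone} we show that the ampleness of $A$ controls the singularities of the equations on all of $Y$, including points far from $X$. In \S\ref{sec:bound} we deduce our first main result. Here $Y$ may be an orbifold, $X$ may be singular, and the $L_j$ need not be nef. We write $\ord f$ for the order of vanishing of a polynomial $f$ in Cox co-ordinates at the origin.

\begin{thm}
\label{thm:bound}
Let $f_1,\ldots,f_c$ be the equations of a minimal Fano presentation of an $n$-dimensional variety $X$ in a toric orbifold $Y$ -- see Definition~\ref{dfn:presentation}. Assume that $(X,D)$ is log canonical for some $D \in |{-K_X}|$; this is automatic if $Y$ is a manifold. Then
\[
\sum_{j \in [c]} (\ord f_j - 1) \leq n, \qquad \text{and in particular} \qquad c \leq n.
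\]
If $Y$ is a manifold and $c = n$, then $Y$ is a product of projective spaces and the $L_j$ are given by the edges of a graph, as in Example~\ref{eg:graphs}.
\end{thm}

The hypothesis on $|{-K_X}|$ also holds for all Fano manifolds of dimension at most four, and for smoothings of toric Fano varieties; see Remark~\ref{rem:elephants}. We do not know if it can be removed for orbifolds. By contrast the ampleness of $A$ cannot be removed, even if we are free to change the ambient variety. We prove the following in \S\ref{sec:examples}.

\begin{thm}
\label{thm:counterexample}
For every even $n \geq 4$ there is a Fano manifold of dimension $n$ which is a complete intersection of $n+1$ nef divisors in a toric Fano manifold, but is not a complete intersection of fewer nef divisors in any smooth projective toric variety. For every $m \geq 1$ there is a Fano manifold of dimension $4m$ for which the least number of such divisors is $5m$.
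\end{thm}

Our starting point was the work of Prince~\cite{Prince}, who asked which toric Fano varieties $X_P$ can be smoothed as toric complete intersections. He obtains examples by applying Laurent inversion~\cite{CKP17} to \emph{scaffoldings} of polytopes $P$ whose polar $P^\circ$ is \emph{cracked}. In \S\ref{sec:towers} we use the results of \S\ref{sec:cone} to show that, for Fano presentations in toric manifolds, these conditions are necessary.

\begin{thm}
\label{thm:converse}
Suppose that a toric Fano variety $X_P$ has a minimal Fano presentation in which it is the closure of a subtorus of the dense torus of $Y$. Then its equations can be chosen to form a tower -- see Definition~\ref{dfn:tower}. If $Y$ is a manifold, then the embedding is the one obtained by Laurent inversion from a full scaffolding of $P$, whose shape is a tower of projective bundles, and $P^\circ$ is cracked along the corresponding fan.
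\end{thm}

Together with the computer calculations of~\cite{CKP15}, these results give the following classification.

\begin{cor}
\label{cor:fourfolds}
Let $X$ be a smooth fourfold cut out by any number of nef divisors in a smooth projective toric variety, with ample adjoint class. Then $X$ belongs to one of the families listed in~\cite{CKP15}. In particular its quantum period is one of the $738$ found there, and it has a Laurent polynomial mirror. Moreover $X$ is deformation equivalent to a smoothing of a toric variety $X_P$, where $P^\circ$ is cracked along the fan of a product of projective spaces.
\end{cor}

We do not address whether these $738$ periods correspond to exactly $738$ deformation families.

These results belong to the programme~\cite{CCGGK} which seeks to classify Fano varieties through their mirrors. The inequality $c \leq n$ was proved for quasismooth Fano complete intersections in weighted projective spaces by Chen--Chen--Chen~\cite{CCC}, and the smooth ones of large codimension were classified by Przyjalkowski--Shramov~\cite{PS}. In higher Picard rank it is observed in \cite[Remark~5.3]{CKP15} under the additional assumption that the variables admit the partition required by the Przyjalkowski method. The constructions which Theorem~\ref{thm:converse} reverses are due to Doran--Harder~\cite{DH} and Coates--Kasprzyk--Prince~\cite{CKP17}; see also~\cite{CHK}.

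Our main tools are the vanishing theorem of Ambro and Fujino~\cite{Fujino} and Nakajima's classification~\cite{Nakajima} of affine toric complete intersections. The idea of lifting a log Calabi--Yau pair to the spectrum of the Cox ring appears in Kawamata--Okawa~\cite{KO}, and our use of the sum of the ray generators follows Casagrande~\cite{Casagrande}.

\subsection*{Conventions}
We work over $\CC$ and write $[k]$ for $\{1,\ldots,k\}$. We abbreviate log canonical to lc, and Kawamata log terminal to klt. Line bundles are written additively. Cracked polytopes, scaffoldings, full scaffoldings, and the variety $Y_S$ are as in \cite[Definitions~2.1, 3.1, 3.2, and~4.1]{Prince}.

%----------------------------------------------------------------------
\section{Presentations}
\label{sec:presentations}
%----------------------------------------------------------------------

In this section we fix our notation for toric orbifolds, see \cite{BCS,CKP17}, and reduce to minimal presentations. A reader interested only in toric manifolds can take all stabilisers to be trivial.

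Fix dual lattices $\tN$ and $\tM$ of rank $d$, a simplicial fan in $\tN_\RR$ with projective toric variety $|Y|$, and a non-zero lattice point $b_i$ on each ray, for $i \in [R]$. The ring $\CC[x] := \CC[x_1,\ldots,x_R]$ is graded by the group $\Pic Y := \ZZ^R/\tM$, which has rank $r := R-d$. We refer to the degree in this grading as the \emph{class}, and reserve \emph{total degree} for the usual degree. The toric orbifold is $Y := [U/G]$, where $G := \Hom(\Pic Y,\CC^\times)$ and $U \subset \Aff^R$ is the complement of the irrelevant locus. We set $D_i := \{x_i = 0\}$, so that $-K_Y = \sum_i D_i$.

A class $A = \sum_i a_iD_i$ is \emph{ample} if a positive multiple of it comes from an ample line bundle on $|Y|$. In this case $\Aff^R \setminus U$ is the common zero locus of the polynomials of class $mA$, for $m$ sufficiently divisible. Moreover
\[
Q_A := \{q \in \tM_\RR : \langle q,b_i\rangle \geq -a_i \text{ for all $i \in [R]$}\}
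\]
is a simple polytope with $R$ facets. Its lattice points $q$ correspond to the monomials $\prod_i x_i^{a_i + \langle q,b_i\rangle}$ of class $A$.

A $\QQ$-divisor $B$ on $Y$ is a $G$-invariant $\QQ$-divisor on $U$, and $(Y,B)$ is lc or klt if $(U,B)$ is. Write $|B|$ for the $\QQ$-divisor on $|Y|$ which pulls back to $B$. Let $\Delta$ be the branch divisor, whose coefficient along the $i$th toric divisor is $1-1/m_i$, where $m_i$ is the divisibility of $b_i$. The orbifold charts are finite crepant covers of $(|Y|,\Delta+|B|)$. Hence this pair is lc or klt exactly when $(Y,B)$ is, and the two have the same lc centres.

\begin{dfn}
\label{dfn:presentation}
A \emph{presentation} of a variety $X$ of dimension $n \geq 1$ consists of a toric orbifold $Y$ and homogeneous polynomials $f_1,\ldots,f_c \in \CC[x]$, of classes $L_1,\ldots,L_c$, such that:
\begin{enumerate}
\item the scheme $\hX := \{f_1 = \cdots = f_c = 0\} \cap U$ is normal and klt, of pure codimension $c$;
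\item $G$ acts freely on $\hX$ outside a subset of codimension two, and $X = \hX/G$.
\end{enumerate}
It is a \emph{Fano presentation} if $A := -K_Y - \sum_j L_j$ is ample, and it is \emph{minimal} if $\ord f_j \geq 2$ for all $j \in [c]$.
\end{dfn}

If $Y$ is a manifold, these conditions just say that $X$ is a klt complete intersection in $Y$. In all cases $-K_X = A|_X$ by adjunction, and
\begin{equation}
\label{eq:count}
R = n + c + r.
\end{equation}

\begin{lem}
\label{lem:minimal}
A variety with a Fano presentation has a minimal one. If $Y$ is a manifold, or if the $L_j$ are nef, then the same is true of this minimal presentation.
\end{lem}
\begin{proof}
The only polynomials of class zero are the constants, so no $f_j$ has order zero. Suppose that $\ord f_j = 1$. After scaling we have $f_j = x_i + h$, where $h$ does not involve $x_i$. The substitution $x_i \mapsto x_i - h$ is a graded automorphism of $\CC[x]$, and so preserves $U$. Hence we may assume that $f_j = x_i$.

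The divisor $D_i$ contains points of $X$ with trivial stabiliser, so it is again a toric orbifold. The remaining equations present $X$ in $D_i$, with adjoint class $A|_{D_i}$. Smoothness, nefness, and ampleness pass to $D_i$, and we conclude by induction on $c$.
\end{proof}

\begin{rem}
\label{rem:elephants}
A divisor $D \in |{-K_X}|$ such that $(X,D)$ is lc exists in each of the following cases.
\begin{enumerate}
\item $X$ has a Fano presentation in a toric manifold. Indeed $A$ is then very ample, and Bertini's theorem applies.
\item $X$ is a Fano manifold of dimension at most four. See \cite{Shokurov} for threefolds and \cite[Theorem~5.2]{Kawamata} for fourfolds.
\item $X$ is a general fibre of a $\QQ$-Gorenstein deformation of a toric Fano variety $X_P$. The toric boundary deforms because $H^1(X_P,-K_{X_P}) = 0$, and being lc is an open condition.
\end{enumerate}
\end{rem}

%----------------------------------------------------------------------
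\section{The Affine Cone}
\label{sec:cone}
%----------------------------------------------------------------------

Throughout this section we fix a Fano presentation of $X$, and set $E_j := \dv f_j$ and $E := \sum_j E_j$. Our hypotheses say nothing directly about the singularities of $E$ away from $X$. We show that $(Y,E)$ is nonetheless lc, and then pass from $Y$ to $\Aff^R$. We use the following results of Ambro and Fujino.

\begin{thm}[{\cite[Theorems~8.1 and~9.1]{Fujino}}]
\label{thm:fujino}
Let $V$ be a normal variety and $B$ an effective $\QQ$-divisor such that $K_V+B$ is $\QQ$-Cartier.
\begin{enumerate}
\item\label{it:connected} Suppose that $V$ is projective and $-(K_V+B)$ is ample. If $W$ is a union of lc centres which is disjoint from the non-lc subscheme $\Nlc$ of $(V,B)$, then the restriction map $H^0(\cO_V) \to H^0(\cO_W) \oplus H^0(\cO_{\Nlc})$ is surjective.
\item\label{it:centres} If $(V,B)$ is lc, then an intersection of lc centres is a union of lc centres, and an lc centre which contains no other is normal.
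\end{enumerate}
\end{thm}

\begin{lem}
\label{lem:local}
Let $B$ be an effective $\QQ$-divisor on $U$ which contains no component of $\hX$, and suppose that $(\hX,B|_{\hX})$ is lc. Then $(U,E+B)$ is lc near $\hX$, and the components of $\hX$ are lc centres of this pair. No other lc centre of $(U,E)$ is contained in $\hX$.
\end{lem}
\begin{proof}
Let $V_k := \{f_1 = \cdots = f_k = 0\} \cap U$. A local ring is normal if its quotient by a non-zero-divisor in the maximal ideal is normal, so each $V_k$ is normal near $V_c = \hX$. By inversion of adjunction~\cite{Kawakita}, if $V'$ is a normal Cartier divisor in a normal variety $V$ and $(V',B'|_{V'})$ is lc, then $(V,V'+B')$ is lc near $V'$. By descending induction on $k$, the pair
\[
\Big(V_k, \big(\textstyle\sum_{j>k}E_j + B\big)\big|_{V_k}\Big)
\]
is therefore lc near $\hX$. The case $k=0$ is the first claim. At a generic point of $\hX$ the divisors $E_j$ cross normally, which gives the second.

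Finally let $W$ be a proper subvariety of a component of $\hX$, and let $H$ be a divisor which contains $W$ but no component of $\hX$. As $\hX$ is klt, the first claim applies to $B = \varepsilon H$ for small $\varepsilon > 0$. Hence $W$ is not an lc centre of $(U,E)$.
\end{proof}

\begin{pro}
\label{pro:global}
Let $B$ be an effective $\QQ$-divisor on $Y$, not containing $X$, such that $(X,B|_X)$ is lc and $A-B$ is ample. Then $(Y,E+B)$ is lc. Moreover every lc centre of $(Y,E)$ contains $X$.
\end{pro}
\begin{proof}
By Lemma~\ref{lem:local}, $X$ is an lc centre of $(Y,E+B)$ which is disjoint from $\Nlc$. The class $-(K_Y+E+B) = A-B$ is ample, so Theorem~\ref{thm:fujino}(\ref{it:connected}) applies on $|Y|$. It shows that $\CC$ surjects onto $H^0(\cO_X) \oplus H^0(\cO_{\Nlc})$, and so $\Nlc$ is empty.

Now take $B = 0$, and let $W$ be an lc centre. The same theorem shows that $X \cup W$ is connected. Thus $X \cap W$ is a non-empty union of lc centres contained in $X$, and it equals $X$ by Lemma~\ref{lem:local}.
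\end{proof}

\begin{lem}
\label{lem:lifting}
The restriction map $H^0(Y,A) \to H^0(X,-K_X)$ is surjective.
\end{lem}
\begin{proof}
If $(Y,B)$ is klt and $L$ is a torus invariant divisor such that $L-K_Y-B$ is ample, then $H^i(Y,L) = 0$ for all $i>0$. This is Kawamata--Viehweg vanishing \cite[Theorem~1-2-5]{KMM} for the round-down of $|L|$ on $|Y|$; note that the fractional part of $|L|$ is at most $\Delta$.

By the Koszul complex it suffices to show that $L := A - \sum_{j \in J}L_j$ has no higher cohomology for any $J \subseteq [c]$. Let $B := (1-\varepsilon)\sum_{j \notin J}E_j$. The pair $(Y,B)$ is klt by Proposition~\ref{pro:global}, and
\[
L - K_Y - B = 2A + \varepsilon \sum_{j \notin J}L_j
\]
is ample for small $\varepsilon>0$.
\end{proof}

\begin{lem}
\label{lem:cox}
Let $F \in \CC[x]$ have class $-mK_Y$, where $m \geq 1$. If $(Y,\frac{1}{m}\dv F)$ is lc, then so is $(\Aff^R,\frac{1}{m}\dv F)$.
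\end{lem}
\begin{proof}
Write $\omega_T$ for an invariant volume form on a torus $T$. Let $T$ be the dense torus of $Y$, and regard $\varphi := F/(x_1\cdots x_R)^m$ as a function on $T$. The rational form $\omega_T^{\otimes m}/\varphi$ has divisor $-m\Delta - |{\dv F}|$ on $|Y|$. Set $T' := (\CC^\times)^r$. The form $(\omega_T \wedge \omega_{T'})^{\otimes m}/\varphi$ then defines an lc pair on the proper variety $|Y| \times (\PP^1)^r$. In other words, every divisorial valuation has non-negative log discrepancy with respect to this form.

This property is preserved by pulling back along a finite extension of function fields. Extend the quotient map $(\CC^\times)^R \to T$ to an isogeny $(\CC^\times)^R \to T \times T'$. Our form pulls back to a constant multiple of $(dx_1 \wedge \cdots \wedge dx_R)^{\otimes m}/F$, and the claim follows.
\end{proof}

\begin{pro}
\label{pro:cone}
The scheme $C := \{f_1 = \cdots = f_c = 0\} \subset \Aff^R$ is the closure of $\hX$, and is an irreducible normal variety.
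\end{pro}
\begin{proof}
Let $h$ be a general polynomial of class $mA$, where $m$ is sufficiently divisible. The pair $(Y,E+\frac{1}{m}\dv h)$ is lc by Proposition~\ref{pro:global} and Bertini's theorem. Hence $(\Aff^R,E+\frac{1}{m}\dv h)$ is lc by Lemma~\ref{lem:cox}. Since $h$ vanishes on $\Aff^R\setminus U$, every lc centre of $(\Aff^R,E)$ meets $U$.

By Theorem~\ref{thm:fujino}(\ref{it:centres}) the components of $C = \bigcap_j E_j$ are lc centres, so $\hX$ is dense in $C$. Thus $C$ is a generically reduced complete intersection, and so it is reduced. By Lemma~\ref{lem:local} no component of $C$ contains a smaller lc centre. The components are therefore normal and pairwise disjoint. They all contain the origin, since a one-parameter subgroup of $G$ contracts $\Aff^R$ to that point. Hence there is only one.
\end{proof}

%----------------------------------------------------------------------
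\section{Bounding the Codimension}
\label{sec:bound}
%----------------------------------------------------------------------

We can now prove Theorem~\ref{thm:bound}. The point is that the Picard rank $r$, which appears in~\eqref{eq:count}, is cancelled by the order of vanishing of an anti-canonical section.

\begin{lem}
\label{lem:order}
If $A$ is ample, then every monomial of class $A$ involves at least $r$ distinct variables.
\end{lem}
\begin{proof}
The variables missing from a monomial index the facets of $Q_A$ which contain the corresponding lattice point. As $Q_A$ is simple there are at most $d = R-r$ of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Lemma~\ref{lem:lifting} the divisor $D$ is cut out by a polynomial $g$ of class $A$. Set $F := f_1\cdots f_c\, g$, which has class $-K_Y$. Applying Proposition~\ref{pro:global} to $B = (1-\varepsilon)\dv g$, and letting $\varepsilon$ tend to zero, we see that $(Y,\dv F)$ is lc. By Lemma~\ref{lem:cox} so is $(\Aff^R,\dv F)$. The blow-up of the origin has log discrepancy $R - \ord F$ for this pair, so $\ord F \leq R$. Using Lemma~\ref{lem:order} and~\eqref{eq:count}, we obtain
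\begin{equation}
\label{eq:main}
2c + r \leq \sum_{j \in [c]}\ord f_j + r \leq \ord F \leq R = n+c+r.
\end{equation}
This proves both inequalities.

Now assume that $Y$ is a manifold and $c = n$. We may take $g$ to be general. Equality holds throughout~\eqref{eq:main}, so $\ord f_j = 2$ for all $j$, $\ord g = r$, and $\ord F = R$.

We claim that $w := \sum_i b_i$ is zero. Write $F = x_1\cdots x_R\cdot\varphi$, and note that a character $q \in \tM$ appearing in $\varphi$ contributes a monomial of total degree $R + \langle q,w\rangle$ to $F$. Suppose that $w \neq 0$. The toric valuation defined by $w$ has log discrepancy
\[
-\min_q\, \langle q,w\rangle = R - \ord F = 0
\]
for the pair $(Y,\dv F)$. Its centre $W$ is a proper torus invariant subvariety, on which $g$ does not vanish identically. Hence $W$ is an lc centre of $(Y,E)$, and by Proposition~\ref{pro:global} we have $X \subseteq W \subseteq D_i$ for some $i$. By Proposition~\ref{pro:cone} the variable $x_i$ then lies in the ideal $(f_1,\ldots,f_c)$. This contradicts minimality, and proves the claim.

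As $w = 0$, monomials of the same class have the same total degree. Thus every monomial of class $A$ has total degree $r$, and is squarefree by Lemma~\ref{lem:order}. Let $\prod_{v \in V}x_v$ be the monomial at some vertex of $Q_A$; the classes $D_v$ for $v \in V$ form a basis of $\Pic Y$. Given $i \notin V$, follow the edge of $Q_A$ which leaves the $i$th facet at this vertex. The monomial at the other end is obtained by replacing a single $x_v$ with $x_i$, and so $D_i \sim D_v$.

Every variable therefore has one of the classes $D_v$. It follows that $Y = \prod_{v \in V}\PP^{k_v}$ for some $k_v \geq 1$, and that $A = \sum_v D_v$. Since $\ord f_j = 2$, each $L_j$ has the form $D_v + D_{v'}$, and we regard it as an edge joining $v$ to $v'$. Finally $\sum_j L_j = -K_Y - A = \sum_v k_vD_v$, so the vertex $v$ has valence $k_v$.
\end{proof}

%----------------------------------------------------------------------
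\section{Towers and Scaffoldings}
\label{sec:towers}
%----------------------------------------------------------------------

We now turn to the case in which $X$ is itself toric, and prove Theorem~\ref{thm:converse} and Corollary~\ref{cor:fourfolds}.

\begin{dfn}
\label{dfn:tower}
A \emph{tower} on $Y$ consists of a partition $[R] = I_0 \sqcup I_1 \sqcup \cdots \sqcup I_c$, with $|I_j| \geq 2$ for $j \in [c]$, together with homogeneous binomials
\[
f_j = \prod_{i \in I_j}x_i - \mu_j, \qquad j \in [c],
\]
where $\mu_j$ is a monomial in the variables indexed by $I_0 \cup \cdots \cup I_{j-1}$.
\end{dfn}

The adjoint class of a tower is $\sum_{i \in I_0}D_i$. We use Nakajima's theorem in the following form; see~\cite{DHZ} for the equivalent statement about polytopes.

\begin{thm}[\cite{Nakajima}]
\label{thm:nakajima}
The normal affine semigroup rings of positive dimension which have no non-constant units, and are complete intersections, are exactly those obtained from $\CC[t]$ by repeatedly replacing a ring $\Lambda$ with $\Lambda[z,z']/(zz'-\mu)$, where $\mu$ is a non-constant monomial of $\Lambda$.
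\end{thm}

Adding the $j$th equation of a tower amounts to $|I_j|-1$ such steps. Hence every tower defines a normal affine toric variety of codimension $c$ in $\Aff^R$. Conversely we have the following.

\begin{lem}
\label{lem:hilbert_basis}
The relations among the minimal monomial generators of a ring $\Lambda$ as in Theorem~\ref{thm:nakajima} are generated by binomials of the form given in Definition~\ref{dfn:tower}.
\end{lem}
\begin{proof}
We show by induction that $\Lambda$ has monomial generators with relations of this form, in which every $\mu_j$ has total degree at least two. Such generators are necessarily the minimal ones. Consider a step $\Lambda[z,z']/(zz'-\mu)$. If $\mu$ is a product of two or more generators, we add a new last block $\{z,z'\}$ with the relation $zz'-\mu$. Otherwise $\mu$ is itself a generator. We then replace it by $z$ and $z'$ in the block which contains it, and substitute $zz'$ for $\mu$ in every relation.
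\end{proof}

\begin{pro}
\label{pro:scaffolding}
Fix a tower on a toric manifold $Y$ whose adjoint class $A$ is ample. Its zero locus is a toric Fano variety $X_P$, and $X_P \subset Y$ is the embedding $X_P \subset Y_S$ defined by a full scaffolding $S$ of $P$. The shape $Z$ of $S$ is a tower of projective bundles with fibres $\PP^{|I_j|-1}$, and $P^\circ$ is cracked along the corresponding fan. If every $\mu_j$ involves only the variables indexed by $I_0$, then $Z$ is a product of projective spaces.
\end{pro}
\begin{proof}
Let $\nu_j \in \tM$ be the exponent of the character $\prod_{i \in I_j}x_i/\mu_j$. The zero locus is a normal toric variety with character lattice $M := \tM/\langle \nu_1,\ldots,\nu_c\rangle$, and it is Fano by adjunction. We write it as $X_P$, where $P \subset N_\RR$ and $N \subset \tN$ is the lattice dual to $M$.

Let $I := I_1 \cup \cdots \cup I_c$. The polytope of $A = \sum_{i \in I_0}D_i$ is
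\[
Q = \{q \in \tM_\RR : \langle q,b_i\rangle \geq 0 \text{ for $i \in I$, and } \langle q,b_i\rangle \geq -1 \text{ for $i \in I_0$}\}.
\]
Under adjunction the section $\prod_{i \in I_0}x_i$ is inverse to the residue of $\omega_T/\prod_j(1-\chi^{-\nu_j})$, which is an invariant volume form on the torus of $X_P$. This section therefore cuts out the toric boundary of $X_P$, and so the image of $Q$ in $M_\RR$ is $P^\circ$.

The facets of $Q$ through the origin are those indexed by $I$. As $Y$ is smooth, the vectors $b_i$ for $i \in I$ are a basis of a saturated sublattice $\ZZ^I \subseteq \tN$. By the triangular form of the equations, the map $(\nu_1,\ldots,\nu_c)\colon \ZZ^I \to \ZZ^c$ is surjective. Set $\bar{N} := N \cap \ZZ^I$, and choose a complement $N_U$ to $\bar{N}$ in $N$. Then $\tN = \ZZ^I \oplus N_U$, and dually $M = \bar{M} \oplus M_U$.

The lattice $\bar{M}$ is generated by the images $e_i$ of the dual basis of $\ZZ^I$, subject to the relations
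\[
\sum_{i \in I_j}e_i = \sum_{i \in I_1 \cup \cdots \cup I_{j-1}} a_{ji}\,e_i, \qquad j \in [c],
\]
where $a_{ji}$ is the exponent of $x_i$ in $\mu_j$. Consider the cones spanned by all but one of the $e_i$ from each block. The block $I_1$ spans the fan of $\PP^{|I_1|-1}$, and the quotient by its span has relations of the same form. By induction, these cones are the maximal cones of the fan $\bar{\Sigma}$ of a tower of projective bundles $Z$. If all the $a_{ji}$ above vanish, then $Z$ is a product. Let $\Sigma$ be the preimage of $\bar{\Sigma}$ in $M_\RR$.

Each $p \in M_\RR$ has a unique lift $\iota(p) \in \tM_\RR$ such that $\min_{i \in I_j}\langle \iota(p),b_i\rangle = 0$ for all $j \in [c]$. On each maximal cone $\sigma$ of $\Sigma$, the map $\iota$ is the restriction of an integral linear section of $\tM \to M$. Let $q$ be any lift of $p$ with $\langle q,b_i\rangle \geq 0$ for all $i \in I$. We reach $\iota(p)$ from $q$ by subtracting non-negative multiples of $\nu_c,\ldots,\nu_1$ in turn. Since $\langle \nu_j,b_i\rangle \leq 0$ for $i \in I_0$, it follows that
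\begin{equation}
\label{eq:concave}
\psi_i(p) := \langle \iota(p),b_i\rangle \geq \langle q,b_i\rangle \qquad \text{for all $i \in I_0$.}
\end{equation}
In particular $p \in P^\circ$ if and only if $\iota(p) \in Q$. Hence $\iota$ is a lattice isomorphism from $P^\circ \cap \sigma$ to an $n$-dimensional face of $Q$. The faces of $Q$ have unimodular tangent cones, so $P^\circ$ is cracked along $\Sigma$.

For $i \in I_0$ write $b_i = (-B_i,\chi_i) \in \ZZ^I \oplus N_U$, and regard $B_i$ as a torus invariant divisor on $Z$. Then $\psi_i$ is the sum of $\chi_i$ and the support function of $B_i$. Taking $q = \iota(p_1)+\iota(p_2)$ in~\eqref{eq:concave} shows that $\psi_i$ is concave. Thus $B_i$ is nef, and $\psi_i(p)$ is the minimum of $p$ on $P_{B_i}+\chi_i$, where $P_{B_i}$ is the polytope of sections of $B_i$. As $P^\circ$ is defined by the inequalities $\psi_i \geq -1$, the polytope $P$ is the convex hull of the polytopes $P_{B_i}+\chi_i$.

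No vertex of $P$ lies in two of these polytopes. Otherwise a piece of the dual facet of $P^\circ$ would lift to an $(n-1)$-dimensional face of $Q$ lying on $c+2$ facets, whereas $Q$ is simple. Hence $S := \{(B_i,\chi_i) : i \in I_0\}$ is a scaffolding of $P$. The inequalities defining $Q$ are those defining the polytope of $Y_S$, so $Y_S = Y$. Finally $S$ is full by \cite[Theorem~1.1]{Prince}, because $Y_S$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The preimage in $(\CC^\times)^R$ of the dense torus of $X_P$ is a subgroup, and it is open in $C$. By Proposition~\ref{pro:cone} it is a subtorus, and $\CC[x]/(f_1,\ldots,f_c)$ is a normal affine semigroup ring. This ring is a complete intersection with no non-constant units. As the presentation is minimal, the $x_i$ are its minimal monomial generators.

By Lemma~\ref{lem:hilbert_basis} the ideal $(f_1,\ldots,f_c)$ is generated by a tower. Any two minimal homogeneous generating sets of this ideal have the same classes, so the adjoint class of the tower is $A$. The remaining claims follow from Proposition~\ref{pro:scaffolding}.
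\end{proof}

\begin{rem}
There is no loss in assuming minimality in Theorem~\ref{thm:converse}. If it fails, then the toric ideal of $C$ has a minimal generator of the form $x_i - \mu$, where $\mu$ is a monomial. Eliminating it as in Lemma~\ref{lem:minimal} just forgets the co-ordinate $x_i$, so $X_P$ remains the closure of a subtorus.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:fourfolds}]
By Lemma~\ref{lem:minimal} and Theorem~\ref{thm:bound} we may assume that $c \leq 4$. The manifold $Y$ is Fano, since $-K_Y = A + \sum_j L_j$. Thus $(Y;L_1,\ldots,L_c)$ is among the data enumerated in \cite[\S2]{CKP15}. The quantum periods and Laurent polynomial mirrors for all of these are determined in \cite[\S3]{CKP15}.

For the last claim we may replace $X$ by the zero locus of a general section. If $L_j \sim D_i$ for some $i$ and $j$, we can then eliminate an equation as in Lemma~\ref{lem:minimal}. Repeating this, we may assume that no such relation holds. For all their data, the calculation in \cite[\S3 and \S5]{CKP15} produces disjoint subsets $J,I_1,\ldots,I_c$ of $[R]$ such that $L_j = \sum_{i \in I_j}D_i$, and such that $L_j$ is also the class of a monomial $\mu_j$ in the variables indexed by $J$. Our assumption gives $|I_j| \geq 2$, so these define a tower. By Proposition~\ref{pro:scaffolding} its zero locus $X_P$ has the required form, and a general section of $\bigoplus_j L_j$ smooths it.
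\end{proof}

%----------------------------------------------------------------------
\section{Examples}
\label{sec:examples}
%----------------------------------------------------------------------

We show that Theorem~\ref{thm:bound} is sharp, and prove Theorem~\ref{thm:counterexample}. Both require a lower bound on the codimension which holds in every ambient variety at once. We extract one from the Euler sequence.

\begin{pro}
\label{pro:lower_bound}
Let $X$ be a Fano manifold of dimension $n$ and Picard rank $\rho$. Let $\mathcal{H} \subset \Pic X$ be a finite non-empty set such that each $H \in \mathcal{H}$ satisfies $h^0(H) \geq 2$ and the following conditions:
\begin{enumerate}
\item\label{it:vanishing} $H^1(X,kH-L) = 0$ for every nef line bundle $L$ and every $k \in \{0,1,2\}$;
\item\label{it:summands} if $B$ and $2H-B$ are effective, then $B \in \{0,H,2H\}$ in $\Pic X$.
\end{enumerate}
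If $X$ is a complete intersection of $c$ nef divisors in a smooth projective toric variety $Y$, then
\[
c \geq \sum_{H \in \mathcal{H}}h^0(H) - n - \rho.
\]
\end{pro}
\begin{proof}
The bundles $L_j$ are globally generated, so the zero locus of a general section of $\bigoplus_j L_j$ is contained in no $D_i$. By semicontinuity each class $D_i|_X$ is effective.

Restrict the Euler sequence of $Y$ to $X$, and divide by the conormal bundle. We obtain a vector bundle $\cG$ and exact sequences
\[
0 \to \bigoplus_{j \in [c]}\cO_X(-L_j) \to \bigoplus_{i \in [R]}\cO_X(-D_i) \to \cG \to 0, \qquad
0 \to \Omega_X \to \cG \to \Pic Y \otimes \cO_X \to 0.
\]
The connecting map $\delta\colon \Pic Y \otimes \CC \to H^1(\Omega_X)$ of the second sequence is, up to a non-zero constant, the first Chern class of the restriction to $X$. By (\ref{it:vanishing}) the map
\begin{equation}
\label{eq:onto}
\bigoplus_{i \in [R]} H^0(X,kH-D_i) \to H^0(\cG(kH))
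\end{equation}
is surjective for all $H \in \mathcal{H}$ and $k \in \{0,1,2\}$.

Since $H^0(\Omega_X) = 0$, we have $H^0(\cG) = \ker\delta$, and this has dimension at least $r-\rho$. Taking $k=0$ in~\eqref{eq:onto}, we see that $D_i|_X$ is trivial for at least $r-\rho$ indices $i$.

The summands with these indices map into the trivial subbundle $\cT := H^0(\cG)\otimes\cO_X$ of $\cG$. The quotient $\bar{\cG} := \cG/\cT$ is the tautological extension of $\operatorname{im}\delta \otimes \cO_X$ by $\Omega_X$. As $H^1(X,kH) = 0$, the space $H^0(\bar{\cG}(kH))$ is a quotient of $H^0(\cG(kH))$. It is therefore spanned by the images of those $H^0(X,kH-D_i)$ for which $D_i|_X$ is non-trivial.

Fix $H \in \mathcal{H}$. Two independent sections $s$ and $t$ of $H$ give a non-zero section $s\,dt - t\,ds$ of $\Omega_X(2H) \subset \bar{\cG}(2H)$. By (\ref{it:summands}) some $D_i|_X$ is then equal to $H$ or $2H$, and so $c_1(H) \in \operatorname{im}\delta$. The extension of $\cO_X$ by $\Omega_X$ with class $c_1(H)$ is $J^1(H)(-H)$, where $J^1(H)$ is the bundle of first order jets of $H$. Hence $J^1(H)$ is a subbundle of $\bar{\cG}(H)$, and taking jets of sections gives $h^0(\bar{\cG}(H)) \geq h^0(H)$. By (\ref{it:summands}) again, $D_i|_X = H$ for at least $h^0(H)$ indices $i$.

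Adding these counts, we find that $n+c+r = R \geq (r-\rho) + \sum_{H \in \mathcal{H}} h^0(H)$.
\end{proof}

\begin{eg}
\label{eg:graphs}
Let $\Gamma$ be a graph with $n$ edges and no isolated vertices. We allow multiple edges and loops, and let $k_v$ be the valence of the vertex $v$. On the $2n$-dimensional variety $Y := \prod_v \PP^{k_v}$, attach to each edge $vv'$ the sum of the hyperplane classes of the factors indexed by $v$ and $v'$. The adjoint class is $\cO(1,\ldots,1)$.

Give $\PP^{k_v}$ one co-ordinate $y_v$, and one co-ordinate $x_h$ for each half-edge $h$ at $v$. The equations $x_hx_{h'} = y_vy_{v'}$, one for each edge, form a tower. By Proposition~\ref{pro:scaffolding} they define a toric variety $X_P$ with $P^\circ$ cracked along the fan of $(\PP^1)^n$. General equations smooth $X_P$ to a Fano manifold, in a minimal Fano presentation with $c=n$.

If $\Gamma$ has one vertex we obtain an intersection $X$ of $n$ quadrics in $\PP^{2n}$. For $n \geq 3$, Proposition~\ref{pro:lower_bound} applies with $\mathcal{H} = \{\cO_X(1)\}$. It shows that at least $(2n+1)-n-1 = n$ nef divisors are needed to cut out $X$ in any smooth projective toric variety.
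\end{eg}

\begin{eg}
\label{eg:join}
Fix $a \geq 2$. Let $Y$ be the projectivisation of $\cO(1,1,0,0) \oplus \cO(0,0,1,1)$ over $(\PP^a)^4$, with tautological quotient bundle $\xi$. The bundle $\xi$ is nef and $-K_Y = 2\xi + \cO(a,a,a,a)$, so $Y$ is a toric Fano manifold of dimension $4a+1$.

The linear system $|\xi|$ maps $Y$ onto the projective join $J$ of two copies of the Segre variety $\PP^a\times\PP^a$. It contracts the two distinguished sections of $Y \to (\PP^a)^4$ onto these copies, and is an isomorphism elsewhere. Linear sections of joins were used by Inoue~\cite{Inoue} to construct Calabi--Yau threefolds.

Let $X_a \subset Y$ be the zero locus of $2a+1$ general sections of $\xi$. It is smooth of dimension $2a$, and it misses the two distinguished sections. Thus it is also a general linear section of $J$, and in particular it is connected. Each equation is a pair of bilinear forms, so $X_a$ is the fibre product
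\[
X_a = (\PP^a\times\PP^a) \times_{\PP^{2a}} (\PP^a\times\PP^a)
\]
of two finite linear projections of the Segre variety. Let $H_1,\ldots,H_4$ be the pullbacks of the four hyperplane classes. By adjunction
\[
-K_{X_a} = H_1+H_2 = H_3+H_4,
\]
which is the pullback of $\cO_{\PP^{2a}}(1)$ along a finite map. Hence $X_a$ is Fano. The adjoint class is not ample, as it has degree $1-2a$ on the fibres of $Y \to (\PP^a)^4$. The first example $X_2$ is a fourfold of degree $36$.
\end{eg}

\begin{lem}
\label{lem:join}
The group $\Pic X_a$ has rank three, and each $H_i$ satisfies $h^0(H_i) = a+1$ and conditions {\normalfont(\ref{it:vanishing})} and {\normalfont(\ref{it:summands})} of Proposition~\ref{pro:lower_bound}.
\end{lem}
\begin{proof}
Outside a subset of codimension at least two, the normal variety $J$ is the $\CC^\times$-bundle over $(\PP^a)^4$ associated with $\cO(1,1,-1,-1)$. Its class group is therefore $\ZZ^4/\ZZ(1,1,-1,-1)$. By Ravindra--Srinivas~\cite{RS}, the class group of a normal projective variety of dimension at least four restricts isomorphically to that of a general hyperplane section. Hence $H_1$, $H_3$, $H_4$ is a basis of $\Pic X_a$.

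By symmetry it suffices to consider $H_1$, which defines a morphism $\phi\colon X_a \to \PP^a$. This is flat, being the composite of a finite flat map to $\PP^a\times\PP^a$ with a projection. Each fibre $F$ is the preimage of a linear subspace $\PP^a \subset \PP^{2a}$ in the second Segre variety. Thus $F$ is a complete intersection of $a$ divisors of type $(1,1)$ in $\PP^a \times \PP^a$.

The Koszul complex resolves $\cO_F(-\alpha,-\beta)$ by sums of the bundles $\cO(-\alpha-t,-\beta-t)$, for $0 \leq t \leq a$. If $\alpha=\beta=0$, the terms with $t \geq 1$ are acyclic, and so $R\phi_\star\cO_{X_a} = \cO_{\PP^a}$. In particular $h^0(H_1) = a+1$. Now suppose that $\alpha,\beta \geq 0$ are not both zero. The term with $t=0$ has cohomology only in degrees $a$ and $2a$, and the other terms only in degree $2a$. Hence, for every fibre $F$,
\begin{equation}
\label{eq:fibres}
H^i(F,\cO_F(-\alpha,-\beta)) = 0 \qquad \text{for all $i < a$.}
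\end{equation}

An $a \times (a+1)$ matrix of linear forms on $\PP^a$ drops rank somewhere, since this is a condition of codimension two and $a \geq 2$. Therefore each of the two projections $F \to \PP^a$ contracts a line. The class $L = mH_1+\alpha H_3+\beta H_4$ has degrees $\alpha$ and $\beta$ on these two lines.

Suppose that $L$ is nef, so that $\alpha,\beta \geq 0$. If $\alpha=\beta=0$, then $H^1(X_a,kH_1-L) = H^1(\PP^a,\cO(k-m)) = 0$. Otherwise~\eqref{eq:fibres} shows that $\phi_\star$ and $R^1\phi_\star$ both vanish on $kH_1-L$. This proves (\ref{it:vanishing}).

Finally suppose that $B$ and $2H_1-B$ are effective. Then $B$ is trivial on a general fibre, so it has degree zero on both lines, and $B = mH_1$. Negative multiples of $H_1$ are not effective, so $0 \leq m \leq 2$. This proves (\ref{it:summands}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Let $X := X_{a_1}\times\cdots\times X_{a_m}$, where each $a_s \geq 2$. This is a Fano manifold of dimension $n = 2\sum_s a_s$ and Picard rank $3m$. By Example~\ref{eg:join} it is a complete intersection of $n+m$ nef divisors in a toric Fano manifold.

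Let $\mathcal{H}$ consist of the $4m$ distinct classes obtained by pulling back $H_1,\ldots,H_4$ from each factor. The hypotheses of Proposition~\ref{pro:lower_bound} follow from Lemma~\ref{lem:join} and the K\"unneth formula. Thus if $X$ is a complete intersection of $c$ nef divisors in a smooth projective toric variety, then
\[
c \geq \sum_{s \in [m]}4(a_s+1) - n - 3m = n+m.
\]
The first claim of the theorem is the case $m=1$, and the second is the case $a_1 = \cdots = a_m = 2$.
\end{proof}

%----------------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{BCS} L.~Borisov, L.~Chen, and G.~Smith. The orbifold Chow ring of toric Deligne--Mumford stacks. \emph{J. Amer. Math. Soc.} 18 (2005).

\bibitem{Casagrande} C.~Casagrande. The number of vertices of a Fano polytope. \emph{Ann. Inst. Fourier} 56 (2006).

\bibitem{CCC} J.-J.~Chen, J.~A.~Chen, and M.~Chen. On quasismooth weighted complete intersections. \emph{J. Algebraic Geom.} 20 (2011).

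\bibitem{CCGGK} T.~Coates, A.~Corti, S.~Galkin, V.~Golyshev, and A.~Kasprzyk. Mirror symmetry and Fano manifolds. In \emph{European Congress of Mathematics}, Eur. Math. Soc., 2013.

\bibitem{CHK} T.~Coates, L.~Heuberger, and A.~Kasprzyk. Mirror symmetry, Laurent inversion and the classification of $\QQ$-Fano threefolds. arXiv:2210.07328.

\bibitem{CKP15} T.~Coates, A.~Kasprzyk, and T.~Prince. Four-dimensional Fano toric complete intersections. \emph{Proc. R. Soc. A} 471 (2015). arXiv:1409.5030.

\bibitem{CKP17} T.~Coates, A.~Kasprzyk, and T.~Prince. Laurent inversion. \emph{Pure Appl. Math. Q.} 15 (2019). arXiv:1707.05842.

\bibitem{DHZ} D.~Dais, C.~Haase, and G.~Ziegler. All toric l.c.i.-singularities admit projective crepant resolutions. \emph{Tohoku Math. J.} 53 (2001). arXiv:math/9812025.

\bibitem{DH} C.~Doran and A.~Harder. Toric degenerations and Laurent polynomials related to Givental's Landau--Ginzburg models. \emph{Canad. J. Math.} 68 (2016). arXiv:1502.02079.

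\bibitem{Fujino} O.~Fujino. Fundamental theorems for the log minimal model program. \emph{Publ. Res. Inst. Math. Sci.} 47 (2011), 727--789.

\bibitem{Inoue} D.~Inoue. Calabi--Yau 3-folds from projective joins of del Pezzo manifolds. Preprint, 2019.

\bibitem{Kawakita} M.~Kawakita. Inversion of adjunction on log canonicity. \emph{Invent. Math.} 167 (2007).

\bibitem{Kawamata} Y.~Kawamata. On effective non-vanishing and base-point-freeness. \emph{Asian J. Math.} 4 (2000).

\bibitem{KMM} Y.~Kawamata, K.~Matsuda, and K.~Matsuki. Introduction to the minimal model problem. In \emph{Algebraic Geometry, Sendai 1985}, Adv. Stud. Pure Math. 10, 1987.

\bibitem{KO} Y.~Kawamata and S.~Okawa. Mori dream spaces of Calabi--Yau type and log canonicity of Cox rings. \emph{J. Reine Angew. Math.} 701 (2015).

\bibitem{Nakajima} H.~Nakajima. Affine torus embeddings which are complete intersections. \emph{Tohoku Math. J.} 38 (1986).

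\bibitem{Prince} T.~Prince. Cracked polytopes and Fano toric complete intersections. arXiv:1808.04590.

\bibitem{PS} V.~Przyjalkowski and C.~Shramov. Fano weighted complete intersections of large codimension. \emph{Sib. Math. J.} 61 (2020).

\bibitem{RS} G.~V.~Ravindra and V.~Srinivas. The Grothendieck--Lefschetz theorem for normal projective varieties. \emph{J. Algebraic Geom.} 15 (2006).

\bibitem{Shokurov} V.~V.~Shokurov. Smoothness of a general anticanonical divisor on a Fano variety. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 43 (1979).

\end{thebibliography}
\end{document}
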